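\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\tr}{\mathrm{tr}}

\title{Unbounded sym\'etrons and K-loops of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sym\'etron is a set with a symmetry around each point,
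in which any two points have a unique midpoint.
A sym\'etron with a base point is the same thing as a uniquely $2$-divisible K-loop.
We settle the problem, left open by Poizat and by Clausen and Tent,
whether a sym\'etron of finite Morley rank always comes from a group of finite Morley rank.

We construct a sym\'etron of Morley rank $2$ whose transvection group is not definable,
and which embeds in no stable group and in no linear group.
We then show that the transvection group is always definable
modulo a solvable normal subgroup, and that it is definable in rank $1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symmetric spaces with midpoints}

Each point $x$ of a hyperbolic space is the center of a reflection $s_x$,
and any two points are exchanged by exactly one of these reflections.
In terms of the operation $x\rhd y:=s_x(y)$ used by Loos (\cite{Loos}),
the following conditions hold.
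\begin{enumerate}
\item $x\rhd x=x$.
\item $x\rhd(x\rhd y)=y$.
\item $x\rhd(y\rhd z)=(x\rhd y)\rhd(x\rhd z)$.
\item For any $y$ and $z$, there is a unique $x$ with $x\rhd y=z$.
\end{enumerate}
Poizat (\cite{Poizat}) calls a nonempty set $Q$ with such an operation a sym\'etron.
Other names are dyadic symmetric set (\cite{LL}) and involutory latin quandle.
The symmetries $s_x$ generate a group $\Inn(Q)$,
and the products of an even number of them form the transvection group $\Tr(Q)$.

The basic example is a uniquely $2$-divisible group with $x\rhd y=xy^{-1}x$.
Once a base point is chosen, a sym\'etron is equivalent to
a uniquely $2$-divisible K-loop, or Bruck loop,
and $\Tr(Q)$ becomes the left multiplication group of the loop.
The finite case was treated in this language by Glauberman,
by means of the $Z^*$-theorem and the Feit--Thompson theorem.

\begin{theorem}[\cite{Gl1}, \cite{Gl2}]\label{thm_glauberman}
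The transvection group of a finite sym\'etron has odd order and is solvable.
\end{theorem}

\subsection{Finite Morley rank and the boundedness problem}

Sym\'etrons entered model theory through Fr\'econ's proof
that simple groups of Morley rank $3$ are algebraic (\cite{Frecon}).
Poizat isolated the symmetric structure used in that proof,
and extended the chain condition, connected components and other tools
from groups of finite Morley rank to sym\'etrons (\cite{Poizat}).
Clausen and Tent met the same objects, as K-loops,
in their work on Frobenius groups (\cite{CT}).

To apply group theory as Glauberman did, one needs a group of finite Morley rank.
The natural candidate $\Inn(Q)$ is a priori only a countable union of definable sets.
One says that $Q$ is \emph{bounded} if there is a $k$ such that
every element of $\Inn(Q)$ is a product of at most $k$ symmetries.
In that case $\Inn(Q)$ and $\Tr(Q)$ are definable.
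The following questions were left open, the first in \cite{Poizat}
and the other two in \cite[\S8]{CT}.

\begin{problem}\label{prob}
(1) Is every sym\'etron of finite Morley rank bounded?

(2) Can every uniquely $2$-divisible K-loop of finite Morley rank be
definably half-embedded in a group of finite Morley rank?

(3) Is every strongly minimal uniquely $2$-divisible K-loop an abelian group?
\end{problem}

Half-embeddings are recalled in Example \ref{ex_loop}.
Clausen and Tent proved that (3) has a positive answer
for the loops that admit an embedding as in (2) (\cite[Corollary 8.5]{CT}).
In algebraic geometry, Takahashi proved that the transvection group
of a normal quandle variety with an open orbit is an algebraic group,
in characteristic $0$ (\cite{Takahashi}).

\subsection{Bounded and unbounded sym\'etrons}

We answer (1) and (2) in the negative and (3) in the affirmative.
We also show that boundedness can fail only by a solvable group.

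\begin{theorem}[See Theorem \ref{thm_main}]
(1) There is a sym\'etron of Morley rank $2$ and degree $1$ which is not bounded.
The corresponding K-loop has no half-embedding, definable or not,
in a stable group or in a linear group.

(2) Every sym\'etron $Q$ of finite Morley rank has a definable congruence $\rho$
such that $Q/\rho$ is bounded and the kernel of $\Inn(Q)\to\Inn(Q/\rho)$ is solvable.

(3) Every sym\'etron of Morley rank $1$ is bounded,
and every strongly minimal uniquely $2$-divisible K-loop is an abelian group.
\end{theorem}

The example in (1) is given by the formula
\[
(x,a)\rhd(y,b)=\bigl(2x-y,\ 2a-b+x\circ(y-x)^2\bigr)
\]
on $K\times K$. Here $K$ is a strongly minimal set with two field structures
sharing their addition, as constructed by Baudisch, Martin-Pizarro and Ziegler (\cite{BMZ}).
The square is taken in one field and the product $\circ$ in the other.

The paper is arranged as follows.
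In \S2 we collect algebraic facts on sym\'etrons.
In \S3 we prove a definability result for orbits,
deduce a criterion for boundedness,
and construct a congruence on whose classes the transvections have bounded complexity.
The main theorem is proved in \S4.
In \S5 we show that the analogue of Theorem \ref{thm_glauberman} in finite Morley rank
reduces to the bounded case.

\section{Sym\'etrons}

The definitions and examples of this section are standard;
see \cite{Poizat}, \cite{LL} and \cite{Kiechle}.

Let $Q$ be a sym\'etron. The point $x$ in condition (4) is the \emph{midpoint} of $y$ and $z$.
Each $s_x$ is an automorphism of $Q$, the map $x\mapsto s_x$ is injective,
and the symmetries send any point to any other. For $f\in\Aut(Q)$ we have
\begin{equation}\label{eq_conj}
fs_xf^{-1}=s_{f(x)},\qquad\text{and in particular}\qquad s_xs_ys_x=s_{x\rhd y}.
\end{equation}
Thus an automorphism which fixes $x$ commutes with $s_x$.
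The subgroup $\Tr(Q)$ has index at most $2$ in $\Inn(Q)$.
We write $[g,h]=ghg^{-1}h^{-1}$.

\begin{definition}
Let $I_k$ be the set of products of at most $k$ symmetries.
It is stable under inversion and, by \eqref{eq_conj}, under conjugation by $\Aut(Q)$.

A \emph{subsym\'etron} is a nonempty subset closed under $\rhd$ and under midpoints.
A \emph{congruence} is an equivalence relation compatible with $\rhd$.
A \emph{base} of $Q$ is a subset whose pointwise stabilizer in $\Inn(Q)$ is trivial.
\end{definition}

Note that the fixed point set of an automorphism is empty or a subsym\'etron.

\begin{definition}
An \emph{embedding} of $Q$ in a group $\Gamma$ is an injective map $\iota\colon Q\to\Gamma$
with $\iota(x\rhd y)=\iota(x)\iota(y)^{-1}\iota(x)$.
\end{definition}

\begin{example}\label{ex_canonical}
For any $o\in Q$, the map $x\mapsto s_xs_o$ is an embedding of $Q$ in $\Tr(Q)$,
by \eqref{eq_conj}.
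\end{example}

\begin{example}\label{ex_loop}
Fix $o\in Q$ and put $x\otimes y:=s_ms_o(y)$, where $m$ is the midpoint of $o$ and $x$.
Then $(Q,\otimes)$ is a uniquely $2$-divisible K-loop with identity $o$.
Every such loop arises in this way, with $x\rhd y=(x\otimes x)\otimes y^{-1}$
(\cite{LL}, \cite{Kiechle}).

A \emph{half-embedding} of the loop in a group $\Gamma$ is an isomorphism onto
a uniquely $2$-divisible twisted subgroup of $\Gamma$,
equipped with the operation $a\otimes b=a^{1/2}ba^{1/2}$.
By the two formulas above, half-embeddings are exactly the embeddings of $Q$
which send $o$ to $1$.
\end{example}

A group has the \emph{minimal condition on centralizers} if the centralizer of any subset
is the centralizer of a finite part of it.
Stable groups and linear groups have this property.

\begin{lemma}\label{lem_base}
If $Q$ embeds in a group $\Gamma$ with the minimal condition on centralizers,
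then $Q$ has a finite base.
\end{lemma}
\begin{proof}
Identify $Q$ with its image. Since $s_as_b(y)=(ab^{-1})y(b^{-1}a)$,
every $g\in\Tr(Q)$ has the form $y\mapsto uyv$ with $u,v\in\Gamma$.
Fix $o\in Q$, and choose a finite set $B\subseteq Q$ containing $o$
such that $Bo^{-1}$ and $Qo^{-1}$ have the same centralizer.
If $g$ fixes $o$, then $g(y)o^{-1}=u(yo^{-1})u^{-1}$ for all $y\in Q$.
So if $g$ fixes $B$ pointwise, then $u$ centralizes $Qo^{-1}$ and $g=1$.
The pointwise stabilizer of $B$ in $\Inn(Q)$ therefore has order at most $2$,
and adding one point to $B$ gives a base.
\end{proof}

\section{Orbits and rigid sets in finite Morley rank}

In this section $Q$ is a sym\'etron of finite Morley rank, and $G=\Inn(Q)$.
Boundedness is a first-order property of $(Q,\rhd)$ for each given $k$,
and Morley rank does not increase in a reduct.
We therefore take \emph{$\rhd$ as the only symbol of the language}, and assume that $Q$ is
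either finite or uncountable and saturated.
The elements of $G$ are then automorphisms of the whole structure.

``Definable'' means definable in $Q^{\mathrm{eq}}$ with parameters.
Thus each $I_k$ is a definable set.
``Generic'' means of maximal Morley rank, and independence is over $\emptyset$
unless another base is named.
We refer to \cite{Pillay} for stability theory, and recall two facts.
\begin{itemize}
\item[(E)] Let $X\to Y$ be a definable map with $\MR(Y)\le n$ and with fibers of rank at most $m$,
where $m$ and $n$ are finite. Then $\MR(X)\le(m+1)(n+1)$ (\cite{Erimbetov}).
In particular, all definable sets have finite rank.
If the map is surjective with infinite fibers, then $\MR(X)>\MR(Y)$.
\item[(Z)] An $\omega$-categorical strongly minimal set $Y$ is locally modular
(Zilber; see \cite[Chapter 2]{Pillay}).
Hence a definable family of strongly minimal subsets of $Y^2$
with pairwise finite intersections has Morley rank at most $1$.
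\end{itemize}

The next lemma contains Poizat's chain condition and his decomposition into components
(\cite{Poizat}). We include the short proofs.

\begin{lemma}\label{lem_basic}
Let $R$ be a definable subsym\'etron of $Q$.

(1) A proper definable subsym\'etron of $R$ has smaller rank, or the same rank and smaller degree.
Hence every nonempty $X\subseteq Q$ lies in a smallest definable subsym\'etron $\langle X\rangle$.

(2) If $X\subseteq R$ is closed under $\rhd$ and contains all points of $R$ that are
generic over some small set, then $X=R$.

(3) The quotient of $R$ by a definable congruence is a sym\'etron,
and the classes are subsym\'etrons.

(4) $R$ has a definable congruence with finitely many classes, all of degree $1$.
These classes, called the components of $R$, are exactly the definable subsym\'etrons of $R$
of full rank and degree $1$.
\end{lemma}
\begin{proof}
(1) If $R'\subsetneq R$ and $x\in R\setminus R'$,
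then $s_x(R')$ is disjoint from $R'$, since $R'$ is closed under midpoints.

(2) Given $z\in R$, take $x\in R$ generic over $z$ and the small set.
Then $x\rhd z$ is interdefinable with $x$ over $z$, so it is generic too,
and $z=x\rhd(x\rhd z)\in X$.

(3) The symmetries permute the classes transitively,
so all classes have the same rank and degree.
For a class $C$ and a point $y$, the set $\{x\in R\mid x\rhd y\in C\}$
is a union of classes and is in definable bijection with $C$.
It is thus a single class, which gives uniqueness of midpoints in the quotient.
Both assertions follow.

(4) Let $\cP$ be the finite set of global generic types of $R$.
Put $x\sim y$ if $s_x$ and $s_y$ induce the same permutation of $\cP$.
This relation is definable, by definability of types, and it is a congruence by \eqref{eq_conj}.
It has finitely many classes, all of full rank.

Suppose that $p,q\in\cP$ lie in the same class.
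Take a small model $M$ over which $R$ and the classes are defined,
realizations $x$ of $p|M$ and $y$ of $q|M$, and $z\in R$ generic over $Mxy$.
Since $x\sim y$, the points $x\rhd z$ and $y\rhd z$ have the same type over $M$.
On the other hand, $x$ realizes $p|Mz$ and $y$ realizes $q|Mz$.
So the images of $p$ and $q$ under the definable bijection $u\mapsto u\rhd z$ of $R$
are generic types which agree over $M$. They are equal, and so $p=q$.

Finally, a definable subsym\'etron of full rank and degree $1$
meets some component in a subsym\'etron of full rank.
By (1), the intersection is equal to both.
\end{proof}

\begin{definition}
A subgroup $H$ of $G$ is \emph{relatively definable} if $H\cap I_k$ is definable for every $k$.
The set $I_k/H$ of left cosets of $H$ which meet $I_k$ is then definable.
We call $H$ \emph{cobounded} if it is relatively definable and $G=I_kH$ for some $k$.
\end{definition}

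The following proposition is in the spirit of Zilber's indecomposability theorem.
The last step of its proof, and its application to a free orbit in Corollary \ref{cor_criterion},
adapt arguments given for quandle varieties in \cite[\S\S3--4]{Takahashi}.

\begin{proposition}\label{prop_orbit}
A relatively definable subgroup $H$ is cobounded if and only if
$\MR(I_k/H)$ is bounded independently of $k$.
The intersection of two cobounded subgroups is cobounded.
\end{proposition}
\begin{proof}
If $H$ is cobounded, the sets $I_k/H$ stabilize, so their ranks are bounded.

For the converse, let $Q_1,\dots,Q_d$ be the components of $Q$.
Let $G^0$ be the normal subgroup generated by the products $s_xs_y$
with $x$ and $y$ in the same component.
A word of length greater than $d$ has a subword $s_xws_y$ with such $x$ and $y$.
We have $s_xws_y=(s_xws_x)(s_xs_y)$, and $s_xws_x$ can be written
with the same number of symmetries as $w$.
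So the word can be shortened modulo $G^0$, and $G=I_dG^0$.

Choose $k$ such that $X=I_k/H$ has the largest possible rank $r$,
and let $p$ be a global type of rank $r$ in $X$.
For $x\in Q$, the type $s_xp$ has rank $r$ and lies in $I_{k+1}/H$,
so it takes only finitely many values.
For each value $q$, the set $\{x\mid s_xp=q\}$ is definable.
It is closed under $\rhd$, because $s_xp=s_yp=q$ implies $s_xs_ys_xp=s_xs_yq=s_xp=q$.
One of these sets contains the generic type of $Q_i$,
hence contains $Q_i$ by Lemma \ref{lem_basic} (2).
It follows that $G^0$ fixes $p$.

For $g\in G^0$ we thus have $gX\cap X\ne\emptyset$,
say $ga=bh$ with $a,b\in I_k$ and $h\in H$. Then
\[
g=b\,(ha^{-1}h^{-1})\,h\in I_{2k}H,
\]
and so $G=I_{d+2k}H$.

If $H$ and $H'$ are cobounded, then every $I_k/(H\cap H')$ injects definably
into the definable set $G/H\times G/H'$. This gives the last assertion.
\end{proof}

\begin{corollary}\label{cor_criterion}
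For any sym\'etron $Q$ of finite Morley rank, saturated or not, the following are equivalent.
\begin{enumerate}
\item $Q$ is bounded.
\item $Q$ embeds definably in a definable group.
\item $Q$ embeds in a group with the minimal condition on centralizers.
\item $Q$ has a finite base.
\end{enumerate}
\end{corollary}
\begin{proof}
Example \ref{ex_canonical} shows that (1) implies (2).
Stability shows that (2) implies (3), and Lemma \ref{lem_base} that (3) implies (4).
A finite base $B$ remains a base in a saturated elementary extension.
There $g\mapsto g|_B$ injects each $I_k$ into $Q^B$,
and Proposition \ref{prop_orbit} with $H=\{1\}$ gives (1).
\end{proof}

Even if $Q$ is not bounded, the action of $G$ may be bounded on a part of $Q$.

\begin{definition}
A definable set $Y\subseteq Q$ is \emph{rigid}
if its pointwise stabilizer $G_Y$ is cobounded.
\end{definition}

By Proposition \ref{prop_orbit}, a finite union of rigid sets is rigid.
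Definable subsets of rigid sets are rigid, and so are their images under $\Aut(Q)$.
For nonempty $Y$ we have $G_Y=G_{\langle Y\rangle}$, so $\langle Y\rangle$ is rigid if $Y$ is.
The set $Q$ itself is rigid exactly when $Q$ is bounded.

\begin{lemma}\label{lem_rigid}
If $Q$ is infinite, it has an infinite rigid subset.
\end{lemma}
\begin{proof}
Choose a strongly minimal $Y\subseteq Q$ with $\langle Y\rangle$ minimal.
Every cofinite subset $Y'$ of $Y$ has $\langle Y'\rangle=\langle Y\rangle$.
So two elements of $G$ which agree on a cofinite subset of $Y$ agree on $Y$.

Let $B\subseteq Q$ be a finite set over which $Y$ is defined.
Let $\Phi_k$ be the definable set of permutations of $Y$ induced by $I_k\cap G_B$.
Two distinct members of $\Phi_k$ agree at only finitely many points.
We claim that $B$ can be chosen so that $\MR(\Phi_k)\le1$ for all $k$.

Suppose first that $\acl(B)\cap Y$ is infinite for some choice of $B$.
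Since $Y$ is strongly minimal, there is an $n$, depending on $k$,
such that a member of $\Phi_k$ is determined by its values at any $n$ points of $Y$.
Take these points in $\acl(B)$.
They have finite orbits under $G_B\subseteq\Aut(Q/B)$, so $\Phi_k$ is finite.

Otherwise, the algebraic closure of every finite set meets $Y$ in a finite set.
Then $Y$, with the structure induced over $B$, is $\omega$-categorical,
and the claim follows from (Z) applied to the graphs of the members of $\Phi_k$.

Now consider the map $I_k/G_{B\cup Y}\to Q^B$ given by $g\mapsto g|_B$.
The fiber through $g_0$ injects into $\Phi_{2k}$ by $g\mapsto(g_0^{-1}g)|_Y$.
By (E), the rank of $I_k/G_{B\cup Y}$ is at most $2(\MR(Q^B)+1)$.
So $B\cup Y$ is rigid by Proposition \ref{prop_orbit}.
\end{proof}

\begin{proposition}\label{prop_beta}
If $Q$ is infinite, it has a $\emptyset$-definable congruence $\beta$
whose classes are infinite and rigid.
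\end{proposition}
\begin{proof}
Let $r$ be the largest rank of a rigid subsym\'etron; by Lemma \ref{lem_rigid}, $r\ge1$.
Let $\cC$ be the set of rigid subsym\'etrons of rank $r$ and degree $1$.
It is nonempty by Lemma \ref{lem_basic} (4).

For $C,C'\in\cC$, the subsym\'etron $R=\langle C\cup C'\rangle$ is rigid, so it has rank $r$.
Its components belong to $\cC$, and $C$ and $C'$ are among them.
Hence $C$ and $C'$ are equal or disjoint, and $C\rhd C'$ lies in one member of $\cC$.
Since $\cC$ is invariant under $\Aut(Q)$, it follows that
$\cC=\{s_x(C)\mid x\in Q\}$ is the set of classes of a definable congruence.
Being invariant under $\Aut(Q)$, this congruence is $\emptyset$-definable.
\end{proof}

\section{Main Theorem}

In the statement below, a sym\'etron may carry additional structure and need not be saturated.

\begin{theorem}\label{thm_main}
(1) For every odd prime $p$ there is a sym\'etron $Q$ of Morley rank $2$ and degree $1$,
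definable in a strongly minimal structure, which is not bounded
and embeds in no group with the minimal condition on centralizers.
The group $\Tr(Q)$ is nilpotent of class at most $3$, and its exponent divides $p^2$.

(2) Every sym\'etron $Q$ of finite Morley rank $r$ has a $\emptyset$-definable congruence $\rho$
such that $Q/\rho$ is bounded and the kernel of $\Inn(Q)\to\Inn(Q/\rho)$
is solvable of derived length at most $3r+1$.

(3) Every sym\'etron of Morley rank at most $1$ is bounded.
Every strongly minimal uniquely $2$-divisible K-loop is an abelian group.
\end{theorem}

We first describe the two mechanisms behind the proof.
For (1), Corollary \ref{cor_criterion} tells us to look for transvections
which fix many prescribed points. We find them among the maps $(z,c)\mapsto(z,c+\lambda(z))$
with $\lambda$ additive. If the two multiplications in our formula were the same,
only a finite-dimensional space of such $\lambda$ could occur.
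With two unrelated multiplications, the space has infinite dimension.

For (2), consider the elements of $\Inn(Q)$ which preserve every class of $\beta$.
Fixing more and more classes pointwise cuts down the group induced on a generic class,
until a smallest group is reached.
Each element of $\Inn(Q)$ commutes with everything that fixes a suitable finite set.
This will show that the elements which act generically through the smallest group commute with one another.

The example uses the fusion of two copies of the theory of algebraically closed fields
of characteristic $p$ over the theory of $\bF_p$-vector spaces.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{BMZ}}]\label{thm_fusion}
For every prime $p$ there is an uncountable strongly minimal structure $(K,+,\cdot,\circ)$
such that $(K,+,\cdot)$ and $(K,+,\circ)$ are algebraically closed fields of characteristic $p$, and
\[
\dim_{\bF_p}(X)\le\tr_1(X)+\tr_2(X)
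\]
for every finite $X\subseteq K$.
Here the left side is the dimension of the linear span of $X$,
and $\tr_1$, $\tr_2$ are the transcendence degrees in the two fields.
\end{theorem}

Juxtaposition and powers will refer to the first field, and $2x$ means $x+x$.
We deduce Theorem \ref{thm_main} from two propositions.

\begin{proposition}\label{prop_example}
Let $p$ be odd and $K$ as in Theorem \ref{thm_fusion}. Then $Q=K\times K$ with
\[
(x,a)\rhd(y,b)=\bigl(2x-y,\ 2a-b+x\circ(y-x)^2\bigr)
\]
is a sym\'etron without a finite base.
The group $\Tr(Q)$ is nilpotent of class at most $3$, and its exponent divides $p^2$.
\end{proposition}

\begin{proposition}\label{prop_layer}
Let $Q$ and $G$ be as in \S3, and let $\beta$ be a $\emptyset$-definable congruence with rigid classes.
Let $L$ be the kernel of $G\to\Inn(Q/\beta)$.
Then $G$ has a cobounded subgroup $Z$, normalized by $\Aut(Q)$,
such that $Z\cap L$ is solvable of derived length at most $3$.
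\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_main} from the propositions]
(1) The set $K\times K$ has rank $2$ and degree $1$.
The rest follows from Proposition \ref{prop_example} and Corollary \ref{cor_criterion}.

(2) The conclusion passes from an elementary extension to $Q$,
so we may assume that $Q$ is as in \S3.
We show by induction on $r=\MR(Q)$ that $G$ has a cobounded subgroup $N$,
normalized by $\Aut(Q)$, which is solvable of derived length at most $3r$.

If $Q$ is finite, take $N=\{1\}$.
Otherwise let $\beta$ be as in Proposition \ref{prop_beta}.
The sym\'etron $V=Q/\beta$ is saturated, and has rank less than $r$ by (E).
Let $N_V\subseteq\Inn(V)$ be given by induction.
The map $\pi\colon G\to\Inn(V)$ sends the symmetries of $Q$ onto those of $V$,
so $\pi^{-1}(N_V)$ is cobounded.
Put $N=Z\cap\pi^{-1}(N_V)$, with $Z$ as in Proposition \ref{prop_layer}.
This subgroup is normalized by $\Aut(Q)$, and it is cobounded by Proposition \ref{prop_orbit}.
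It is an extension of a subgroup of $N_V$ by a subgroup of $Z\cap L$,
which gives the bound on the derived length.

Now define $x\mathrel{\rho}y$ by $s_xN=s_yN$.
This is a congruence by \eqref{eq_conj}.
It is definable and invariant under $\Aut(Q)$, hence $\emptyset$-definable.
Since $s_{g(x)}s_x=[g,s_x]$, an element $g\in G$ acts trivially on $Q/\rho$
if and only if it is central modulo $N$.
So the kernel of $G\to\Inn(Q/\rho)$ has derived length at most $3r+1$.
It contains the cobounded subgroup $N$, so $Q/\rho$ is bounded.

(3) We may again assume that $Q$ is as in \S3, and infinite.
By (E), the congruence $\beta$ of Proposition \ref{prop_beta} has finitely many classes.
So $Q$ is a finite union of rigid sets, and is bounded.

By Examples \ref{ex_canonical} and \ref{ex_loop}, a strongly minimal uniquely $2$-divisible K-loop
is therefore the loop of a definable, strongly minimal, uniquely $2$-divisible
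twisted subgroup of a group of finite Morley rank.
Such a loop is an abelian group by \cite[Corollary 8.5]{CT}.
\end{proof}

It remains to prove the propositions. The first needs a lemma.

\begin{lemma}\label{lem_indep}
Let $y_1,\dots,y_m\in K$ be linearly independent over $\bF_p$,
and let $e_1,\dots,e_m\in K$ be not all zero.
Then the map $z\mapsto\sum_ie_i\circ(y_iz)$ is not identically zero.
\end{lemma}
\begin{proof}
Suppose that it is. Take $z$ transcendental over $y_1,\dots,y_m$ in the first field, and put
\[
X=\{y_iz^j\mid 1\le i\le m,\ 1\le j\le n\}.
\]
Then $\dim_{\bF_p}(X)=mn$ and $\tr_1(X)\le m+1$.
For each $j$, the relation $\sum_ie_i\circ(y_iz^j)=0$ shows that one of the $y_iz^j$
lies in the subfield of $(K,+,\circ)$ generated by the other $m-1$ and the $e_i$.
So $\tr_2(X)\le m+n(m-1)$.
Theorem \ref{thm_fusion} now gives $n\le 2m+1$, which is false for large $n$.
\end{proof}

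\begin{proof}[Proof of Proposition \ref{prop_example}]
Write $\theta(x,y)=x\circ(y-x)^2$.
Conditions (1) and (2) of \S1.1 follow from $\theta(x,x)=0$ and $\theta(x,2x-y)=\theta(x,y)$.
Condition (4) holds because $p$ is odd. Expanding condition (3) gives the identity
\[
\theta(x,2y-z)+\theta(x,z)-2\theta(x,y)=\theta(y,z)+\theta(2x-y,2x-z).
\]
Put $u=y-x$ and $w=z-y$. The left side is $x\circ\bigl((u-w)^2+(u+w)^2-2u^2\bigr)$,
and the right side is $y\circ w^2+(2x-y)\circ w^2$.
Both are equal to $2(x\circ w^2)$. Thus $Q$ is a sym\'etron.

The group $\Tr(Q)$ is generated by the maps $\tau_{x,a}=s_{(x,a)}s_{(0,0)}$, and
\[
\tau_{x,a}(z,c)=\bigl(z+2x,\ c+2a+x\circ(z+x)^2\bigr).
\]
So it lies in the group of maps $(z,c)\mapsto(z+t,c+f(z))$,
where $f\colon K\to K$ has vanishing third differences.
That group is nilpotent of class at most $3$,
and is an extension of two abelian groups of exponent $p$.

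For $x,y\in K$, put
\[
\lambda_{x,y}(z)=x\circ(yz)-y\circ(xz).
\]
This is additive in each of $x$, $y$ and $z$. With $\zeta=z+x+y$, we have
\begin{align*}
\tau_{x,0}\tau_{y,0}(z,c)&=\bigl(z+2x+2y,\ c+y\circ(\zeta-x)^2+x\circ(\zeta+y)^2\bigr),\\
\tau_{x+y,0}(z,c)&=\bigl(z+2x+2y,\ c+(x+y)\circ\zeta^2\bigr).
\end{align*}
The second coordinates differ by $2\lambda_{x,y}(\zeta)+y\circ x^2+x\circ y^2$. Hence
\[
\tau_{x+y,0}^{-1}\tau_{x,0}\tau_{y,0}(z,c)=\bigl(z,\ c+2\lambda_{x,y}(z)+\kappa\bigr),
\]
where $\kappa$ depends only on $x$ and $y$.
Composing with $\tau_{0,-\kappa/2}$ removes $\kappa$.
As $p$ is odd, we conclude that $(z,c)\mapsto(z,c+\lambda(z))$ belongs to $\Tr(Q)$
whenever $\lambda$ is a finite sum of maps $\lambda_{x,y}$.

Now let $(z_1,c_1),\dots,(z_n,c_n)$ be any points of $Q$.
It suffices to find such a sum $\lambda\ne0$ which vanishes at $z_1,\dots,z_n$.
Put $m=n+1$ and choose linearly independent $y_1,\dots,y_m\in K$. The definable additive map
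\[
K^m\to K^n;\quad(x_1,\dots,x_m)\mapsto\Bigl(\sum_i\lambda_{x_i,y_i}(z_j)\Bigr)_{1\le j\le n}
\]
has an infinite kernel, since $\MR(K^m)>\MR(K^n)$.
The span of the $y_i$ is finite.
So the kernel contains a tuple $(x_1,\dots,x_m)$ with some $x_i$ outside this span.
Put $\lambda=\sum_i\lambda_{x_i,y_i}$.

To see that $\lambda\ne0$, extend $y_1,\dots,y_m$ to a basis $y_1,\dots,y_{m'}$
of the span of all the $x_i$ and $y_i$.
Write $x_i=\sum_l\gamma_{il}y_l$ with $\gamma_{il}\in\bF_p$. Then
\[
\lambda(z)=\sum_{l=1}^{m'}e_l\circ(y_lz),\qquad\text{where }
e_l=-\sum_{i=1}^m\gamma_{il}y_i\ \text{ for }l>m.
\]
Some $\gamma_{il}$ with $l>m$ is nonzero, so the corresponding $e_l$ is nonzero.
By Lemma \ref{lem_indep}, $\lambda\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_layer}]
Put $V=Q/\beta$, and write $C_v\subseteq Q$ for the class corresponding to $v\in V$.
Since $\Aut(Q)$ is transitive on $Q$ and on $V$,
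a point of either set is generic over a set of parameters
if and only if it is independent from it.
Let $q_1,\dots,q_d$ be the global generic types of $V$.

For a finite set $F\subseteq V$, let $H_F$ be the pointwise stabilizer of $\bigcup_{v\in F}C_v$.
It is cobounded. For $v\in V$, put
\[
E(F,v)=\{h|_{C_v}\mid h\in H_F,\ h(C_v)=C_v\}.
\]
We have $G=I_kH_{F\cup\{v\}}$ for some $k$, so $h$ may be taken in $I_k$.
Thus $E(F,v)$ is a definable group of permutations of $C_v$.
It decreases when $F$ increases, and
$\sigma E(F,v)\sigma^{-1}=E(\sigma F,\sigma v)$ for $\sigma\in\Aut(Q)$.

\medskip
\emph{Step 1. Among the groups $E(F,v)$ with $F$ independent from $v$,
there is one, $P_v$, contained in all the others.}

Choose such an $F$ for which $E(F,v)$ has least rank, and then least degree.
Let $F'$ be any finite subset of $V$ independent from $v$.
Take a conjugate $F''$ of $F$ over $v$ which is independent from $F\cup F'$ over $v$.
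Then both $F\cup F''$ and $F'\cup F''$ are independent from $v$,
and $E(F'',v)$ has the same rank and degree as $E(F,v)$. By minimality,
\[
E(F,v)=E(F\cup F'',v)=E(F'',v)=E(F'\cup F'',v)\subseteq E(F',v).
\]
This proves Step 1.

It follows that $\sigma P_v\sigma^{-1}=P_{\sigma v}$ for all $\sigma\in\Aut(Q)$.
Taking for $\sigma$ the symmetries, we see that the family $(P_v)_{v\in V}$ is definable.
Being invariant, it is $\emptyset$-definable.

\medskip
\emph{Step 2. There is a finite set $F_0\subseteq V$ such that $E(F_0,v)=P_v$
for every $v$ generic over $F_0$.}

For each $i$, let $v_i$ realize the restriction of $q_i$ to $\acl^{\mathrm{eq}}(\emptyset)$,
and choose $F_i$ independent from $v_i$ with $E(F_i,v_i)=P_{v_i}$.
By stationarity, $v_i$ realizes $q_i|F_i$. Put $F_0=F_1\cup\dots\cup F_d$.
A point $v$ generic over $F_0$ is conjugate to some $v_i$ over $F_i$.
Therefore $P_v\subseteq E(F_0,v)\subseteq E(F_i,v)=P_v$.

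\medskip
\emph{Step 3. The set
\[
A=\{g\in L\mid g|_{C_v}\in P_v\text{ for all $v\in V$ generic over $g$}\}
\]
is a relatively definable abelian subgroup, normalized by $\Aut(Q)$, which contains $L\cap H_{F_0}$.}

The condition on $g$ says that the formula ``$g|_{C_v}\in P_v$'' in the variable $v$
belongs to each $q_i$. So $A$ is a subgroup,
and it is relatively definable by definability of types.
It is normalized by $\Aut(Q)$ because the family $(P_v)$ is invariant.
It contains $L\cap H_{F_0}$ by Step 2.

Let $g,g'\in A$. Write $g=s_{x_1}\cdots s_{x_n}$,
and let $F$ be the set of classes of the $x_j$.
By \eqref{eq_conj}, every element of $H_F$ commutes with $g$.
Let $x\in Q$ be generic over $x_1,\dots,x_n,g'$, and let $v$ be its class.
Then $v$ is independent from $F$ and $g'$, so
\[
g'|_{C_v}\in P_v\subseteq E(F,v).
\]
Thus $g'$ agrees on $C_v$ with an element of $H_F$, and $g$ and $g'$ commute on $C_v$.
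Hence $[g,g']$ fixes all such $x$, and $[g,g']=1$ by Lemma \ref{lem_basic} (2).

\medskip
\emph{Step 4. Construction of $Z$.}

Let $D\subseteq L$ be the subgroup generated by the $s_xs_y$ with $x\mathrel{\beta}y$.
This is the displacement group of the congruence, as in \cite{BS}.
It is normalized by $\Aut(Q)$. For $l\in L$ we have $[l,s_x]=s_{l(x)}s_x\in D$,
so $L/D$ is central in $G/D$. Put
\[
Z=\{g\in G\mid[g,s_xs_y]\in A\text{ whenever }x\mathrel{\beta}y\}.
\]
This is the preimage of the centralizer of $DA/A$ in $G/A$.
So it is a relatively definable subgroup normalized by $\Aut(Q)$.

The group $L$ preserves each class, hence normalizes $H_{F_0}$. By Step 3,
\[
[H_{F_0},D]\subseteq[H_{F_0},L]\subseteq H_{F_0}\cap L\subseteq A.
\]
Thus $Z$ contains $H_{F_0}$, and is cobounded.
Finally, the derived subgroup of $Z\cap L$ lies in $Z\cap D$,
the derived subgroup of $Z\cap D$ lies in $A$, and $A$ is abelian.
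\end{proof}

\section{Questions related to solvability}

The interest of Problem \ref{prob} (1) lies in the search for an analogue of
Theorem \ref{thm_glauberman}. For this purpose the bounded case is enough,
in spite of Theorem \ref{thm_main} (1).

\begin{corollary}
Let $Q$ be a sym\'etron of finite Morley rank.

(1) If $\Tr(Q)$ is not solvable, then $Q$ has a bounded definable quotient
whose transvection group is not solvable.

(2) If $\Tr(Q)$ contains an involution, then $Q$ has a bounded definable subsym\'etron
whose transvection group contains an involution.
\end{corollary}
\begin{proof}
(1) Take the quotient $Q/\rho$ of Theorem \ref{thm_main} (2).

(2) Let $g=s_{x_1}\cdots s_{x_{2k}}$ be an involution, and let $z$ be a point moved by $g$.
Put $B=\{x_1,\dots,x_{2k},z\}$ and $R=\langle B\rangle$.
Then $g$ restricts to an involution in $\Tr(R)$.
If an element of $\Inn(R)$ fixes $B$ pointwise,
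its fixed points form a definable subsym\'etron containing $B$, so it is trivial.
Thus $B$ is a base of $R$, and $R$ is bounded by Corollary \ref{cor_criterion}.
\end{proof}

Hence both halves of Glauberman's theorem, in finite Morley rank,
are questions about definable groups generated by a class of involutions.
We do not answer these questions here.

We also do not know how far the bound in Theorem \ref{thm_main} (2) is from the truth.
In the example of Proposition \ref{prop_example},
the first projection $K\times K\to K$ is a bounded quotient,
and the kernel consists of maps $(z,c)\mapsto(z,c+f(z))$, so it is abelian.

\begin{problem}
Can the congruence $\rho$ in Theorem \ref{thm_main} (2) always be chosen
so that the kernel of $\Inn(Q)\to\Inn(Q/\rho)$ is nilpotent, or even abelian?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BMZ}
A. Baudisch, A. Martin-Pizarro and M. Ziegler,
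\emph{Fusion over a vector space},
J. Math. Log. \textbf{6} (2006), 141--162.

\bibitem{BS}
M. Bonatto and D. Stanovsk\'y,
\emph{Commutator theory for racks and quandles},
J. Math. Soc. Japan \textbf{73} (2021), 41--75.

\bibitem{CT}
T. Clausen and K. Tent,
\emph{Mock hyperbolic reflection spaces and Frobenius groups of finite Morley rank},
Model Theory \textbf{2} (2023). Numbering as in arXiv:2104.10096.

\bibitem{Erimbetov}
M. M. Erimbetov,
\emph{Complete theories with $1$-cardinal formulas},
Algebra and Logic \textbf{14} (1975).

\bibitem{Frecon}
O. Fr\'econ,
\emph{Simple groups of Morley rank $3$ are algebraic},
J. Amer. Math. Soc. \textbf{31} (2018), 643--659.

\bibitem{Gl1}
G. Glauberman,
\emph{On loops of odd order},
J. Algebra \textbf{1} (1964), 374--396.

\bibitem{Gl2}
G. Glauberman,
\emph{On loops of odd order II},
J. Algebra \textbf{8} (1968), 393--414.

\bibitem{Kiechle}
H. Kiechle,
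\emph{Theory of K-loops},
Lecture Notes in Math. 1778, Springer, 2002.

\bibitem{LL}
J. Lawson and Y. Lim,
\emph{Symmetric sets with midpoints and algebraically equivalent theories},
Results Math. \textbf{46} (2004), 37--56.

\bibitem{Loos}
O. Loos,
\emph{Symmetric spaces I: General theory},
Benjamin, 1969.

\bibitem{Pillay}
A. Pillay,
\emph{Geometric stability theory},
Oxford Logic Guides 32, Oxford University Press, 1996.

\bibitem{Poizat}
B. Poizat,
\emph{Sym\'etries et transvexions, principalement dans les groupes de rang de Morley fini sans involutions},
J. Symb. Log. \textbf{86} (2021), 965--990.

\bibitem{Takahashi}
N. Takahashi,
\emph{Quandle varieties, generalized symmetric spaces, and $\varphi$-spaces},
Transform. Groups \textbf{21} (2016), 555--576.

\end{thebibliography}

\end{document}
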